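# Heating of slow modes and the anomalous growth of the 1ω cubic susceptibility in glassy matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic dielectric susceptibilities of glass formers are usually taken to measure one number of correlated molecules, proportional to the apparent activation energy $H$. We examine this rule in the spherical $p$-spin model, whose equilibrium dynamics is that of schematic mode-coupling theory. To second order in the field, its dynamics reduces exactly to heat conduction between time scales. Using only the standard asymptotic laws of the linear response, we show that this conduction has a bottleneck at the fast β process when the von Schweidler exponent $b$ exceeds 1/3. The nonlinear 1ω response then has the form of the box model, with a microscopically determined thermal resistance, and it grows as $H^{(5b-1)/2b}$. For $1/3<b<1$ and a range of α frequencies, we also show that the third harmonic grows at most as $H$. The two cubic susceptibilities therefore do not measure the same number in this model.

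## 1 Introduction

The slowing down of a supercooled liquid is widely attributed to increasingly cooperative molecular motion. Linear dielectric spectra do not show this cooperativity directly, but high-field spectra may. Bouchaud and Biroli argued that the cubic susceptibility develops a hump whose height is proportional to the number $N_{\rm corr}$ of correlated molecules [1]. The central finding reviewed by Lunkenheimer, Michl, Bauer and Loidl [2] is that the third-harmonic hump follows the apparent activation energy $H=d\ln\tau/d(1/T)$, up to a fitted factor for each material (see also [3]).

The same review explains the response at the fundamental frequency by other mechanisms. One is the box model, in which slow modes are heated by the field [4,5]. Another is the field-induced loss of entropy [6]. The review ends by asking for these descriptions to be unified.

Gadige *et al.* [7] then proposed that all cubic susceptibilities have the form $N_{\rm corr}(T)\,\mathcal H(\omega\tau)$ and differ only in the function $\mathcal H$. The cooperative interpretation is maintained in [8,9] and contested in [10]. Its main support from a microscopic theory is the work of Tarzia *et al.* [11]. They found by scaling arguments that the third harmonic of mode-coupling theory (MCT) is proportional to $H$, but they did not determine the growth of the 1ω component. Driven $p$-spin models and their effective temperatures have been studied in [12–14], mainly in the glass phase.

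In the present work, we determine the 1ω component in the liquid phase. It is proportional to $H$ times the absorbed power times a thermal resistance. For $b>1/3$, this resistance diverges faster than the relaxation time. This gives a microscopic version of the box model and shows that the common scaling form of [7] fails in mean-field theory.

## 2 Glassy dynamics and linear response

We consider the Langevin dynamics of spherical spins in a Gaussian energy landscape. The energy covariance per spin is a polynomial $f_0$ of the overlap, with non-negative coefficients and no terms of degree below three. We set $k_B=1$, $f=f_0/T^2$, and measure time in microscopic units. The components of the reduced field $\mathbf h(t)$ couple to orthogonal directions in spin space.

For infinitely many spins, the correlation $C(t,t')$, the response $R(t,t')$ and the polarization $\mathbf m$ obey [14,15]

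$$R^{-1}=\partial_t+\mu(t)-\Sigma,\qquad C=R\,[\,2+f'(C)+\mathbf h(t)\!\cdot\!\mathbf h(t')\,]\,R^{T},\qquad \mathbf m=R\mathbf h. \tag{1}$$

Here $\Sigma(t,t')=f''(C(t,t'))R(t,t')$, and $\mu$ enforces $C(t,t)=1$. Products of kernels denote time integrals, except that functions of $C$ multiply pointwise. The term 2 stands for $2\delta(t-t')$.

Without field, $R=-C'$, $\mu=1+f'(1)$, and

$$C'+C+f'(C)*C'=0,\qquad \chi(\omega)^{-1}=i\omega+\mu-\hat\Sigma(i\omega). \tag{2}$$

A hat denotes the Laplace transform, and $\chi=\hat R(i\omega)=\chi'-i\chi''$. The functions $C$, $R$ and $\Sigma$ are completely monotone, that is, positive superpositions of exponentials [16].

At a generic transition temperature $T_c$, a plateau of height $q$ appears, with

$$f'(q)=\frac q{1-q},\quad f''(q)=\frac1{(1-q)^2},\quad \frac{(1-q)^3f'''(q)}2=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}. \tag{3}$$

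The exponents satisfy $0<a<1/2$ and $0<b\le1$. Pure $p$-spin models have $b=1$, and mixtures also give smaller values.

Let $\varepsilon=(T-T_c)/T_c>0$ and $\tau=\int_0^\infty C\,dt$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $\varepsilon$. We take the standard asymptotic laws of MCT [17] as input, in the following form.

- **(S1)** $\tau\asymp\varepsilon^{-1/2a-1/2b}$ and $H/T\asymp1/\varepsilon$. With $w(t)=t^{-a}+(t/\tau)^b$, one has $tR(t)\asymp w(t)$ and $|C(t)-q|\lesssim w(t)$ for $1\le t\le4\tau$.
- **(S2)** $C(t)\lesssim e^{-\kappa t/\tau}$ for some fixed $\kappa>0$. Thus no relaxation rate lies below $\kappa/\tau$.
- **(S3)** $C(s\tau)$ tends to a master curve $C_\alpha(s)$ with $C_\alpha(0^+)=q$. At fixed $\omega\tau$, one has $T\partial_T\chi=-(H/T)[\omega\partial_\omega\chi+o(1)]$.

The minimum of $w$ lies at the time $\tau_\beta\asymp\varepsilon^{-1/2a}$ of the fast β process, where $w\asymp\varepsilon^{1/2}$. Complete monotonicity, $R'(0)=-\mu$ and (S2) give

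$$tR\le1,\quad t^2R\lesssim\tau,\quad \int_0^\infty\! f''(C)\,dt\lesssim\tau,\quad R(t-s)\le e^{\mu s}R(t),\quad C''\ge\kappa R/\tau. \tag{4}$$

We also need a lower bound on the curvature. Convexity of $R$ gives $C''(t)\ge[R(t)-R(Lt)]/(Lt)$ for $L>1$. By (S1), a large fixed $L$ makes $R(Lt)\le R(t)/2$, provided that $Lt\le\tau$ (for $b<1$) or $Lt\le\tau_\beta$ (for $b=1$). Together with the last bound in (4), this yields

$$t^2C''(t)\gtrsim w(t) \tag{5}$$

for $1\le t\le2\tau$ if $b<1$. For $b=1$, it holds up to a fixed fraction of $\tau_\beta$.

## 3 Nonlinear dielectric response

### 3.1 Field protocols and measured quantities

Nonlinear susceptibilities are defined by expanding the periodic solution of (1) in the field amplitude $h$.

For a rotating field of frequency $\Omega$, one has $\mathbf h(t)\cdot\mathbf h(t')=h^2\cos\Omega(t-t')$. The driven state is stationary, and its susceptibility is

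$$\chi(\omega)+h^2A(\omega,\Omega).$$

The polarization induced by this field itself measures $A(\Omega,\Omega)$. A weak probe perpendicular to the pump measures $A(\omega,\Omega)$ at other frequencies.

For the linearly polarized field $h\cos\Omega t$ of a plate capacitor,

$$h(t)h(t')=\tfrac12h^2\cos\Omega(t-t')+\tfrac14h^2\big[e^{i\Omega(t+t')}+{\rm c.c.}\big].$$

As in [11], the two terms can be treated separately. With the conventions of [2],

$$\chi_3^{(1)}(\Omega)=\tfrac23A(\Omega,\Omega)+B(\Omega). \tag{6}$$

Both $B$ and the third harmonic $\chi_3^{(3)}$ come from the second term. The dimensionless quantities $X_3$ of [2] differ from these by factors that have finite, nonzero limits at $T_c$.

### 3.2 Violation of the fluctuation-dissipation theorem

For $t'\le t$, define

$$Y=C-\int_{-\infty}^{t'}\!R(t,s)\,ds,\qquad M=\int_{-\infty}^{t'}\!\Sigma(t,s)\,ds,\qquad N=f'(C)-M,$$

and extend these kernels symmetrically. Also set $k(t)=\mu(t)-1-M(t,t)$. The quantities $Y$, $N$ and $k$ vanish in equilibrium. We first show that they obey closed equations at order $h^2$.

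Let $I$ denote time integration, and let $D=1+M_{\rm ret}$, where $M_{\rm ret}$ is the retarded part of $M$. Then $R^{-1}=1+k+D\partial_t$. Hence $D=(R^{-1}-1-k)I$, and $R$ maps the function $1+k$ to the constant 1. Since $2+M=D+D^T$,

$$R(2+M)R^T=RI^T+IR^T-R\,[\,1+k(\max(s,s'))\,]\,R^T.$$

For $t'\le t$, the first term is $\int_{-\infty}^{t'}R(t,s)\,ds$ and the second is $1-(Rk)(t')$. To first order in $k$, the third is

$$-1+\iint R(t-s)R(t'-s')\,k(\min(s,s'))\,ds\,ds'.$$

Writing $k(s')-k(\min(s,s'))$ as an integral of $\dot k$, we obtain from (1)

$$\begin{aligned}
&Y=R[N+\mathbf h\!\cdot\!\mathbf h]R^T-\int_{-\infty}^{t'}\dot k(u)\,C(t-u)[1-C(t'-u)]\,du,\\
&\partial_{t'}N=f''(C)\,\partial_{t'}Y,\qquad Y(t,t)=(Rk)(t).
\end{aligned}\tag{7}$$

From here on, $C$, $R$ and $\Sigma$ denote equilibrium functions. Because $f''(0)=0$, an integration by parts gives $|N|\le2f''(C)\|Y\|_\infty$.

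Each of the two source terms in Sect. 3.1 leads to a solution of the form

$$Y=e^{\zeta(t+t')}y(u),\qquad N=e^{\zeta(t+t')}n(u),\qquad k(t)=ke^{2\zeta t},\qquad u=t-t'.$$

The source $\cos\Omega(t-t')$ has $\zeta=0$ and contributes $y_c=|\chi(\Omega)|^2\cos\Omega u$ directly to $y$. The source $e^{i\Omega(t+t')}$ has $\zeta=i\Omega$ and contributes $y_c=\chi(\Omega)^2$. Put

$$V=(\zeta-\partial_u)y,\qquad V_c=(\zeta-\partial_u)y_c,\qquad v=V-V_c,\qquad F=f''(C)V.$$

The function $v$ decays, and

$$y-y_c=\int_u^\infty\! e^{-\zeta(s-u)}v(s)\,ds,\qquad n=\int_u^\infty\! e^{-\zeta(s-u)}F(s)\,ds,\qquad k=\frac{y(0)}{\hat R(2\zeta)}.$$

The term $RNR^T$ becomes the convolution of the even function $n$ with

$$G_\zeta(u)=\int_0^\infty R(s)R(s+|u|)\,e^{-\zeta(2s+|u|)}ds.$$

Define $\mathcal K_\zeta F(u)=\int_0^\infty[G_\zeta(u-s)-G_\zeta(u+s)]F(s)\,ds$, and omit the index when $\zeta=0$. At negative arguments, $(\zeta-\partial_u)n$ equals $2\zeta n(|u|)-F(|u|)$. Applying $\zeta-\partial_u$ to (7) therefore gives $V=\mathcal KF+e$, with

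$$\begin{aligned}
e(u)={}&V_c+(\mathcal K_\zeta-\mathcal K)F+2\zeta\int_0^\infty G_\zeta(u+s)\,n(s)\,ds\\
&-2\zeta k\,e^{-\zeta u}\int_0^\infty e^{-2\zeta s}\,[R+2\zeta C](u+s)\,[1-C(s)]\,ds.
\end{aligned}\tag{8}$$

Finally, write $\mathcal KF=R(u)\theta(u)$. Then

$$R\theta=\mathcal K\,[\,\Sigma\theta+f''(C)\,e\,]. \tag{9}$$

For $\zeta=0$, the source is simply $e=\Omega|\chi(\Omega)|^2\sin\Omega u$. In that case, $T[1+h^2\theta(u)]$ is the effective temperature [12] of fluctuations on the time scale $u$.

### 3.3 Change of the step response

Let the field change the step response $RI$ by $-Z$. We have

$$\delta R=-R(k+\delta M_{\rm ret}\partial_t)R,\qquad \delta M=f''(C)\,\delta C-N,\qquad \delta C=Z+Y-Y(t,t).$$

Combining these relations gives

$$Z=R\,[f''(C)Z+\sigma]\,R,\qquad \sigma=k(t)+f''(C)\,[Y-Y(t,t)]-N, \tag{10}$$

where all kernels are retarded.

For stationary $\sigma$, write the solution as $Z=\mathcal G\sigma$. This is a Volterra equation with a positive kernel, so $\mathcal G$ preserves inequalities. For any $\sigma$, iteration gives $|Z|\le\|\sigma\|_\infty\,\mathcal G1$. Differentiating (2) with respect to temperature and frequency gives two exact solutions:

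$$\mathcal Gf'(C)=-\tfrac12T\partial_TC,\qquad \mathcal G\delta=tR(t), \tag{11}$$

where $\delta$ is a unit pulse at $t=0$.

## 4 Results and discussion

### 4.1 Growth of the cubic susceptibilities

The results involve a thermal resistance $\varrho(T)$. It is defined in Eq. (18) from the equilibrium correlator alone and does not depend on the field or its frequency. We assume (S1)–(S3) and let $\varepsilon\to0$ with $\omega\tau$ and $x=\Omega\tau$ fixed and positive.

**Theorem 1 (rotating or crossed fields).** *If $1/3<b\le1$, then*

$$A(\omega,\Omega)=\frac q2\,\varrho\,\Omega\chi''(\Omega)\;T\partial_T\chi(\omega)\,[1+o(1)],\qquad \frac\varrho\tau\asymp\varepsilon^{-(3b-1)/2b}. \tag{12}$$

*In particular, $|A|\asymp(H/T)^{(5b-1)/2b}$. If $b<1/3$, then $A=O(H/T)$.*

**Theorem 2 (linearly polarized field).** *Let $1/3<b<1$. There is an $x_0>0$, independent of temperature, such that for $0<x\le x_0$,*

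$$\chi_3^{(1)}(\Omega)=-\frac q3\,\frac HT\,\varrho\,\Omega\chi''(\Omega)\;\Omega\,\partial_\Omega\chi(\Omega)\,[1+o(1)],\qquad \chi_3^{(3)}(\Omega)=O(H/T). \tag{13}$$

*Hence $|\chi_3^{(1)}/\chi_3^{(3)}|$ diverges at least as fast as $\varepsilon^{-(3b-1)/2b}$.*

The factor $\omega\partial_\omega\chi$ has a nonzero limit at every positive $\omega\tau$, because each Debye component contributes a negative real part to it.

### 4.2 Nonlinear 1ω response

#### 4.2.1 Heat conduction between time scales

Let a subscript $s$ denote the sine transform. The Fourier transform of $G$ is $|\chi|^2$, so $(\mathcal KF)_s=|\chi|^2F_s$. Taking the squared modulus of (2) gives

$$|\chi|^{-2}=1+\omega^2+2\int_0^\infty(1-\cos\omega t)\,\nu(t)\,dt,$$

$$\nu(t)=\mu\Sigma(t)-\Sigma'(t)-\int_0^\infty\Sigma(t+s)\Sigma(s)\,ds.$$

If $\Sigma=\int e^{-\lambda t}d\pi(\lambda)$, then $\nu=\int e^{-\lambda t}\hat R(\lambda)^{-1}d\pi(\lambda)$. Since $\hat R\le1$, the difference $\nu-\Sigma$ is completely monotone. Also $\nu\le\mu\Sigma+|\Sigma'|\lesssim R$. Related factorizations are known for Lévy processes [18].

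On the half-line, $\mathcal A=\mathcal K^{-1}-f''(C)$ therefore acts as

$$\mathcal A\psi=-\psi''+\Big[1+2\!\int_0^\infty\!\nu-f''(C)\Big]\psi-\int_0^\infty J(t,s)\,\psi(s)\,ds,$$

$$J(t,s)=\nu(|t-s|)-\nu(t+s)\ge0.$$

The imaginary part of (2) reads

$$|\chi|^{-2}R_s=\Sigma_s+\omega. \tag{14}$$

The term $\omega$ is exactly the boundary term produced by $-R''$ with $R(0)=1$. Thus $\mathcal AR=0$ for $t>0$. Equation (14) can also be written as

$$R=\mathcal K\Sigma-2G'. \tag{15}$$

A positive solution permits a ground-state substitution (cf. [19]). Equation (9) says that $\mathcal A(R\theta)=f''(C)e$. We subtract $\theta\mathcal AR=0$ and multiply by $R$, which gives

$$-(R^2\theta')'+\int_0^\infty R(t)R(s)J(t,s)\,[\theta(t)-\theta(s)]\,ds=\Sigma(t)e(t),\qquad\theta(0)=0. \tag{16}$$

This is a heat-conduction equation, valid at any $T>T_c$. Each time scale has its own temperature, and pairs of scales are joined by positive conductances. The bath is attached at $t=0$.

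For $\zeta=0$, Eq. (14) shows that the total source is

$$\int_0^\infty\Sigma e\,dt=\Omega\chi''(\Omega)-\Omega^2|\chi(\Omega)|^2. \tag{17}$$

This is the absorbed power minus the direct friction loss of the coherent motion.

The quadratic form of (16) is

$$\mathcal E(\varphi)=\int R^2|\varphi'|^2dt+\frac12\iint R(t)R(s)J(t,s)\,|\varphi(t)-\varphi(s)|^2dt\,ds,$$

defined for $R\varphi\in H^1_0(0,\infty)$. At fixed $\varepsilon$, it is coercive. Indeed, its first term controls $R\varphi$ on any bounded interval, and $\mathcal A\ge-\partial_t^2+1-f''(C)$ with $f''(C)\to0$ at long times. Thus (16) has a unique solution for every bounded $e$.

Let $\varphi_\alpha$ be the mean of $\varphi$ over $[\tau/2,\tau]$. The thermal resistance between the α modes and the bath is

$$\varrho=\sup_\varphi\frac{|\varphi_\alpha|^2}{\mathcal E(\varphi)},\qquad \Lambda=\frac\varrho\tau. \tag{18}$$

#### 4.2.2 The bottleneck

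Write $1_>$ for the indicator function of $t>\tau_\beta$. Set $\ell=1$ for $b<1$ and $\ell=\ln(1/\varepsilon)$ for $b=1$.

**Lemma 1.** *One has $\varrho\asymp\tau_\beta\,\varepsilon^{-3/2}$ for $b>1/3$, and $\varrho\asymp\tau$ for $b<1/3$. In both cases,*

$$\int_0^\infty\Sigma\,|\varphi-\varphi_\alpha1_>|\,dt\lesssim[\ell\tau\,\mathcal E(\varphi)]^{1/2}. \tag{19}$$

*Proof.* Take $t_i=2^{i-m}\tau$ for $0\le i\le m$, with $1\le t_0<2$. Let $I_0=[0,t_0]$ and $I_i=(t_{i-1},t_i]$. Changing $\tau_\beta$ by a bounded factor, we may assume $\tau_\beta=t_j$.

Put $w_i=w(t_i)$ and $g_i=w_i^3/t_i$. For $1\le i<m$, let $d_i$ be the root mean square of $\varphi(t)-\varphi(s)$ over $t,s\in I_i\cup I_{i+1}$. Let $d_0=\sup_{[0,t_1]}|\varphi|$.

*Lower bound on $\mathcal E$ for $b<1$.* Since $\nu-\Sigma$ is non-increasing and $\Sigma$ is convex,

$$J(t,s)\ge\Sigma(|t-s|)-\Sigma(t+s)\ge2\min(t,s)\,|\Sigma'(t+s)|. \tag{20}$$

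Moreover, $|\Sigma'|\ge f''(C)C''$. By (5), we get $R(t)R(s)J\gtrsim w_i^3/t_i^3$ on $I_i\cup I_{i+1}$.

For $t>\tau$ and $s\in I_m$, Eq. (20) and (S2) give

$$J\ge\Sigma(t)-\Sigma(t+\tau/2)\ge(1-e^{-\kappa/2})\Sigma(t).$$

The gradient term of $\mathcal E$ controls $d_0$. Therefore

$$\mathcal E(\varphi)\gtrsim\sum_{i<m}g_id_i^2+\int_\tau^\infty R\,\Sigma\,|\varphi-\varphi_\alpha|^2dt. \tag{21}$$

The means of $\varphi$ on $I_i$ and $I_{i+1}$ differ by $O(d_i)$. Thus $|\varphi_\alpha|\lesssim\sum d_i$, and the Cauchy–Schwarz inequality gives $\varrho\lesssim\sum1/g_i$.

The resistances $1/g_i$ scale as $t_i^{1+3a}$ below $\tau_\beta$ and as $\tau^{3b}t_i^{1-3b}$ above it. Their sum is dominated by $t_i=\tau_\beta$ if $b>1/3$, and by $t_i=\tau$ if $b<1/3$. This proves the upper bounds on $\varrho$.

*The estimate (19) for $b<1$.* The mean of $|\varphi-\varphi_\alpha1_>|$ on $I_i$ is $O(d_0+\sum_{l<i}d_l)$ for $i\le j$, and $O(\sum_{l\ge i-1}d_l)$ for $i>j$. On $I_i$ we have $\Sigma\lesssim w_i/t_i$. Up to constants, the $w_i$ fall geometrically until $i=j$ and then rise geometrically. Hence the range $t<\tau$ contributes at most a constant times

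$$\sum w_ld_l\le\Big(\sum g_ld_l^2\Big)^{1/2}\Big(\sum t_l/w_l\Big)^{1/2}\lesssim(\tau\mathcal E)^{1/2}.$$

For $t>\tau$, use the last term of (21), the Cauchy–Schwarz inequality and $\int\Sigma/R=\int f''(C)\lesssim\tau$.

*The case $b=1$.* Choose $t_j$ to be a small enough fixed fraction of the position of the minimum of $w$. Then (5) gives the terms $i<j$ of (21), and the last term of (21) is unchanged.

For $t_{j-1}<t\le\tau$ and $s\in I_m$, Eq. (20) and $C''\ge\kappa R/\tau$ give $J\gtrsim t/\tau^2$. Since $R\asymp1/\tau$ in this range,

$$\mathcal E\gtrsim\tau^{-3}\int_{t_{j-1}}^\tau t\,|\varphi-\varphi_\alpha|^2dt.$$

This joins $I_j$ directly to $I_m$ with conductance $t_j^2/\tau^3\asymp g_j$, so the bound on $\varrho$ still holds. The Cauchy–Schwarz inequality now produces the factor $\int_{t_j}^\tau dt/t\lesssim\ell$ in (19).

*Lower bound on $\varrho$.* Let $\varphi$ rise linearly from 0 at $t=u$ to 1 at $t=2u$, and be constant elsewhere. Write $w=w(u)$. The gradient term of $\mathcal E$ is $O(w^2/u^3)$, which is $O(w^3/u)$. In the double integral, only pairs $s<t$ with $t>u$ and $s<2u$ contribute.

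For $s\le t/2$, we use $J\le2s|\nu'(t/2)|$ and $\nu\lesssim R$. These pairs contribute at most

$$\int_0^{2u}2sR(s)\,ds\int_u^\infty R(t)\,|\nu'(t/2)|\,dt\lesssim uw\,R(u)\,\nu(u/2)\lesssim w^3/u.$$

The remaining pairs have $u/2<s<t<4u$. With $J\le\nu(t-s)$, they contribute at most a constant times

$$\frac{w^2}{u^2}\,u\int_0^{4u}\frac{z^2}{u^2}\,\nu(z)\,dz\lesssim w^3/u.$$

Thus $\varrho\gtrsim u/w(u)^3$. Take $u=\tau_\beta$ or $u=\tau/4$. ∎

By (S1), $\Lambda\asymp\varepsilon^{-(3b-1)/2b}$ for $b>1/3$. Define $\Delta=(\ell/\Lambda)^{1/2}+\varepsilon^{1/2}$, which then tends to zero. The next lemma shows that the modes behind the bottleneck share one temperature.

**Lemma 2.** *For any bounded $e$, the solution of (16) satisfies*

$$\theta_\alpha=\varrho\Big[\int_{\tau_\beta}^\infty\Sigma e\,dt+O(\Delta\|e\|_\infty)\Big],\qquad \|R\theta-\theta_\alpha R1_>\|_1\lesssim\Delta|\theta_\alpha|+\ell\tau\|e\|_\infty. \tag{22}$$

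*Proof.* Let $\Theta$ solve $\mathcal E(\Theta,\varphi)=\varphi_\alpha$ for all $\varphi$, so that $\Theta_\alpha=\mathcal E(\Theta)=\varrho$. Put $P=\int_{\tau_\beta}^\infty\Sigma e$ and $\theta_1=\theta-P\Theta$. Then

$$\mathcal E(\theta_1,\varphi)=\int\Sigma e\,(\varphi-\varphi_\alpha1_>)\,dt.$$

By (19), $\mathcal E(\theta_1)\lesssim\ell\tau\|e\|_\infty^2$. Applying (18) to $\theta_1$ gives the first claim. It also follows that $\mathcal E(\theta)\lesssim|\theta_\alpha|^2/\varrho+\ell\tau\|e\|_\infty^2$.

For the second claim, rewrite (9) as

$$R\theta-\theta_\alpha R1_>=\mathcal K\big[\Sigma(\theta-\theta_\alpha1_>)+f''(C)e\big]+\theta_\alpha\big(\mathcal K[\Sigma1_>]-R1_>\big).$$

Since $G\ge0$ has unit mass, $\mathcal K$ is a contraction on $L^1$. The first term is therefore bounded as required, by (4), (19) and the bound on $\mathcal E(\theta)$.

It remains to show that the last bracket has $L^1$ norm $O(\varepsilon^{1/2})$. We use $G\le R$. For $t>2\tau_\beta$, Eq. (15) turns the bracket into $2G'-\mathcal K[\Sigma(1-1_>)]$. Its norm there is $O(\tau_\beta G(\tau_\beta))$. For $t<2\tau_\beta$, each of its two terms has norm

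$$O\Big(\int_{\tau_\beta}^{4\tau_\beta}R\,dt+\tau_\beta G(2\tau_\beta)\Big).$$

All these quantities are $O(w(\tau_\beta))=O(\varepsilon^{1/2})$. ∎

#### 4.2.3 From heating to the dielectric spectrum

**Lemma 3.** *Suppose that $|\sigma(t)|\lesssim Q$ and $|\sigma'(t)|\lesssim QR(t)$. At fixed $\omega\tau$, the source $\sigma$ in (10) changes the susceptibility by*

$$-\frac{\sigma(\tau_\beta)}{2f'(q)}\,T\partial_T\chi(\omega)+o(Q/\varepsilon). \tag{23}$$

*In addition, $\int_0^\infty f''(C)\,\mathcal G1\,dt\lesssim\tau/\varepsilon$.*

*Proof.* By (11), the source $\sigma(\tau_\beta)f'(C)/f'(C(\tau_\beta))$ gives the main term. Let $r$ be the remainder. It satisfies $|r|\lesssim Q|C-C(\tau_\beta)|$.

Fix $\eta>0$. By (S1), there are constants $t_*$ and $s_*$ such that, for small $\varepsilon$,

$$|r|\lesssim Q\big[\eta f'(C)+1_{[0,t_*]}+1_{[s_*\tau,\infty)}\big].$$

By (10), $r$ changes $\chi(\omega)$ by at most

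$$\omega\int f''(C)\,\mathcal G|r|\,dt+|r(0)|+\int|r'|\,dt.$$

The last two terms are $O(Q)$. We estimate the first term separately for the three parts of the bound on $r$.

*Plateau.* Equation (11) gives $\int\mathcal Gf'(C)\,dt=\tau H/2T\lesssim\tau/\varepsilon$.

*Early times.* By (4), $R*R*1_{[0,t_*]}\le t_*e^{\mu t_*}R*R$. Positivity and (11) then give $\mathcal G1_{[0,t_*]}\le t_*e^{\mu t_*}\,tR(t)$. Its integral is $O(\tau)$.

*Late times.* The function $Z=\mathcal G1_{[s_*\tau,\infty)}$ vanishes before $s_*\tau$. By (S3) and (3), the limit of $(1-q)^2f''(C(s_*\tau))$ is less than 1. The limit of $\hat R(L/\tau)$ tends to $1-q$ as $L\to\infty$. For a large fixed $L$, Eq. (10) is therefore a contraction in the norm $\sup e^{-Lt/\tau}|Z|$, uniformly for small $\varepsilon$.

Thus $Z=O(1)$ up to any fixed multiple of $\tau$. By (S2), this multiple can be chosen so that $f''(C)\le1/2$ at later times. Since $R*R$ has unit mass, $Z=O(1)$ throughout, and $\int f''(C)Z\,dt=O(\tau)$.

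The total error is $O(\eta Q/\varepsilon)+O_\eta(Q)$. As $\eta$ is arbitrary, (23) follows. The last claim follows from $1\lesssim f'(C)+1_{[s_*\tau,\infty)}$. ∎

*Proof of Theorem 1.* Here $\zeta=0$ and $\|e\|_\infty\le\Omega$. Equation (10) becomes

$$\sigma(u)=y(0)\,[1-f''(C(u))]+\int_u^\infty f'''(C)\,R\,y\,ds.$$

Its derivative is $f'''(C)R\,[y(0)-y(u)]$, so Lemma 3 applies with $Q=\|y\|_\infty$.

For $b<1/3$, Lemmas 1 and 2 give $\|y\|_\infty\lesssim1$. Hence $A=O(1/\varepsilon)$.

For $b>1/3$, the range $t<\tau_\beta$ contributes only $O(\Omega^2\tau_\beta)=o(\Omega)$ to (17). Lemma 2 then gives, uniformly in $u$,

$$\theta_\alpha=\varrho\,\Omega\chi''(\Omega)\,[1+o(1)]\asymp\Lambda,\qquad y(u)=\theta_\alpha\,C(\max(u,\tau_\beta))+o(\Lambda).$$

Using $\int_0^q c\,f'''(c)\,dc=qf''(q)-f'(q)$ and (3), we find

$$\sigma(\tau_\beta)=\theta_\alpha[q-f'(q)]+o(\Lambda)=-qf'(q)\,\theta_\alpha+o(\Lambda).$$

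Substitution in (23) proves (12). ∎

A static field provides a check. For $\Omega=0$, one has $y=\sigma=1$, so the field acts as a cooling by $\delta T/T=-h^2(1-q)/2q$. This agrees with the shift of $T_c$ used in [11] and has the sign of the entropy effect [6].

### 4.3 Third harmonic and linear polarization

*Proof of Theorem 2.* We must show that the solution with $\zeta=i\Omega$ stays bounded. Let $x\le1$ and $Q=1+\|v\|_1$. The relations of Sect. 3.2 show that $\|y\|_\infty$, $|k|$ and $\|F\|_1$ are $O(Q)$, and that $|n|\lesssim Qf''(C)$.

By (4), $\|G_\zeta-G\|_\infty\lesssim\Omega$ and $\|G_\zeta-G\|_1\le2x$. Estimating (8) term by term gives

$$\|e\|_\infty\lesssim\Omega Q,\qquad\|e-V_c\|_1\lesssim xQ.$$

Since $v=R\theta+e-V_c$, Lemma 2 yields, for small $x$ and $\varepsilon$,

$$Q\asymp1+|\theta_\alpha|,\qquad\|v-\theta_\alpha R1_>\|_1\lesssim(\Delta+x)Q. \tag{24}$$

We next evaluate $\int_{\tau_\beta}^\infty\Sigma e$. The terms of (8) generated by $y_c$ are $O(\Omega)$. In the other terms, replacing $v$ by $\theta_\alpha R1_>$ costs $O((\Delta+x)\Omega Q)$. Keeping only the first order in $\zeta$ costs $O(x\Omega Q)$, by (4) and (S2). Therefore

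$$\int_{\tau_\beta}^\infty\Sigma e\,dt=-2\zeta(c_1+c_2)\theta_\alpha+O(\Omega)+O\big((x+o(1))\Omega Q\big).$$

With $G_1=-\partial_\zeta G_\zeta|_{\zeta=0}$, the constants are the limits as $\varepsilon\to0$ of

$$c_1=\frac12\iint_{u,s>\tau_\beta}\Sigma(u)\Sigma(s)\,[G_1(u-s)-G_1(u+s)]\,du\,ds,$$

$$c_2=\int_{\tau_\beta}^\infty\! du\,\Sigma(u)\int_0^\infty\! ds\,R(u+s)\,\big\{q[1-C(s)]-(R*f'(C))(s)\big\}.$$

Here $G_1$ and the inner integral in $c_2$ are bounded. In units of $\tau$, the function $\Sigma1_>$ converges in $L^1$ to $\Sigma_\alpha=-[f'(C_\alpha)]'$. Both limits can therefore be computed with the master functions of (S3).

For $c_1$, let $\phi=\arg(1/\chi)$ on the α scale. The Fourier transform of $G_1$ is $2|\chi|^2d\phi/d\omega$. By (14), the sine transform of $\Sigma_\alpha$ is $|\chi|^{-1}\sin\phi$. Since $\phi$ vanishes at both ends of the α spectrum,

$$c_1=\frac2\pi\int\sin^2\!\phi\;d\phi=0.$$

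For $c_2$, Eq. (2) gives $R*f'(C)=C-R$, and the last term does not contribute in the limit. On the α scale, (2) also reads

$$\Sigma_\alpha*C_\alpha=\frac{C_\alpha}{1-q}-f'(C_\alpha).$$

It follows that

$$\begin{aligned}
c_2&=q\int\Sigma_\alpha C_\alpha-(1+q)\int(-C_\alpha')\,(\Sigma_\alpha*C_\alpha)\\
&=q\,[qf'(q)-f(q)]-(1+q)\Big[\frac{q^2}{2(1-q)}-f(q)\Big]=f(q)-\frac{q^2}2.
\end{aligned}$$

This constant is positive. The strictly convex function $f'$ lies above its tangent at $q$, so $f(q)>f'(q)^2/2f''(q)=q^2/2$.

The first relation of (22) now becomes

$$\big(\varrho^{-1}+2i\Omega c_2\big)\,\theta_\alpha=O(\Omega)+O\big((x+o(1))\Omega Q\big). \tag{25}$$

The bracket on the left has modulus at least $2\Omega c_2$. Together with (24), this gives $Q=O(1)$ for $x$ below a fixed $x_0$.

Without the source, the same argument gives $v=0$. At fixed $\varepsilon$, the operators acting on $v$ in Sect. 3.2 are compact on $L^1$, because $f''(C)$ decays. The Fredholm alternative thus gives existence as well as uniqueness.

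It follows that $\|\sigma\|_\infty\lesssim1$ and $|\sigma-k(t)|\lesssim f''(C)$. By (10), the cubic polarization from this sector is $-R[f''(C)Z+\sigma]R\dot h$. For unit amplitude, the term containing $k$ is $O(1)$. By Lemma 3, the rest is at most of order

$$\Omega\int f''(C)\,(\mathcal G1+1)\,dt\lesssim1/\varepsilon.$$

Hence $B$ and $\chi_3^{(3)}$ are $O(1/\varepsilon)$. Equations (6) and (12) and (S3) give (13). ∎

### 4.4 Relation to the box model and to cooperativity

Equation (12) says that the field acts on the α spectrum like a temperature rise

$$\frac{\delta T}T=\frac q2\,\varrho\,h^2\,\Omega\chi''(\Omega),$$

which is proportional to the absorbed power. In (25), $c_2$ plays the role of a heat capacity. It limits the temperature oscillation at $2\Omega$, but it cannot limit the time-averaged heating. This is why only the 1ω response is enhanced.

The box model [4,5] postulates a heat balance of this kind, with a separate contact between each mode and the bath. In the present model, all modes slower than $\tau_\beta$ share one contact. The relative change of the loss in a rotating field is

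$$\delta\ln\chi''\simeq-\frac q2\,h^2\,\frac HT\,\varrho\,\Omega\chi''\;\frac{\partial\ln\chi''}{\partial\ln\Omega}.$$

It is weak below the loss peak and positive on the high-frequency flank, as in the measurements reviewed in [2]. For $b<1$, it keeps rising as $x^{1-b}$ on that flank, whereas the box model gives a plateau.

The form $N_{\rm corr}\mathcal H(\omega\tau)$ of [7] requires $\chi_3^{(1)}/\chi_3^{(3)}$ to be independent of temperature at fixed $x$. Theorem 2 excludes this in the mean-field model. The bound on the third harmonic agrees with [11].

MCT analyses of the dielectric spectra of glycerol and propylene carbonate give $b$ between about 0.5 and 0.65 [20], well above the threshold. For $b=0.6$, the 1ω response grows as $H^{5/3}$. For the pure $p$-spin models, $A$ grows as $H^2$.

## 5 Summary and conclusions

In the mean-field model of the glass transition, the heating of slow modes, the slowing caused by a static field and the factor $H$ all follow from the same equations. The nonlinear 1ω response is the product of the absorbed power, a thermal resistance and the temperature derivative of the linear spectrum. The resistance exceeds the α time by a diverging factor when $b>1/3$, and it is comparable to the α time when $b<1/3$. In the first case, reading the steady-state 1ω hump as $N_{\rm corr}$ overestimates the growth of cooperativity by that factor.

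The proofs take the equilibrium laws (S1)–(S3) as given. Theorem 1 covers the whole α range, whereas Theorem 2 is restricted to $b<1$ and $\Omega\tau\le x_0$. We have not treated $b=1/3$ or evaluated the numerical prefactor of $\varrho$.

The model contains no activated processes, and these may bypass the bottleneck. The results therefore do not contradict the similar temperature dependences measured near $T_g$ [7]. They show that this similarity does not follow from mean-field criticality. A direct test would compare the steady-state 1ω and 3ω responses of a thermostatted simulated liquid above its mode-coupling crossover.

## References

1. J.-P. Bouchaud, G. Biroli, Phys. Rev. B **72**, 064204 (2005)
2. P. Lunkenheimer, M. Michl, Th. Bauer, A. Loidl, Eur. Phys. J. Special Topics **226**, 3157 (2017)
3. Th. Bauer, P. Lunkenheimer, A. Loidl, Phys. Rev. Lett. **111**, 225702 (2013)
4. B. Schiener, R. Böhmer, A. Loidl, R.V. Chamberlin, Science **274**, 752 (1996)
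5. R. Richert, S. Weinstein, Phys. Rev. Lett. **97**, 095703 (2006)
6. G.P. Johari, J. Chem. Phys. **138**, 154503 (2013)
7. P. Gadige *et al.*, Phys. Rev. E **96**, 032611 (2017)
8. G. Biroli, J.-P. Bouchaud, F. Ladieu, J. Phys. Chem. B **125**, 7578 (2021)
9. A. Loidl, P. Lunkenheimer, K. Samwer, arXiv:2611.19883
10. T. Speck, arXiv:2105.05811
11. M. Tarzia, G. Biroli, A. Lefèvre, J.-P. Bouchaud, J. Chem. Phys. **132**, 054501 (2010)
12. L.F. Cugliandolo, J. Kurchan, L. Peliti, Phys. Rev. E **55**, 3898 (1997)
13. L. Berthier, J.-L. Barrat, J. Kurchan, Phys. Rev. E **61**, 5464 (2000)
14. L.F. Cugliandolo, J.L. Iguain, Phys. Rev. Lett. **85**, 3448 (2000); L. Berthier, L.F. Cugliandolo, J.L. Iguain, Phys. Rev. E **63**, 051302 (2001)
15. A. Crisanti, H. Horner, H.-J. Sommers, Z. Phys. B **92**, 257 (1993)
16. W. Götze, L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995)
17. W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009)
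18. M. Kwaśnicki, Studia Math. **206**, 211 (2011)
19. R.L. Frank, E.H. Lieb, R. Seiringer, J. Amer. Math. Soc. **21**, 925 (2008)
20. P. Lunkenheimer, U. Schneider, R. Brand, A. Loidl, Contemp. Phys. **41**, 15 (2000)
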